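\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\title{A short proof of Vandehey's bound for Korobov-type exponential sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Vandehey's estimate for $\sum_{n=1}^N e^{2\pi i ab^n/m}$, where the prime factors of $m$ lie in a fixed finite set. Because the complete sums vanish, the differencing can be run on a one-term bound whose constant does not change from step to step. This bound implies the original theorem with its exact exponents and constants, and is somewhat stronger.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Korobov-type exponential sum
\begin{equation}\label{eq:sum}
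\sum_{n=1}^N e\left(\frac am b^n\right), \qquad e(z)=e^{2\pi iz},
\end{equation}
which governs the distribution of the base-$b$ digits of $a/m$. Let $P$ be a set of $s$ primes, let $Q$ be their product, and let $\mathbb{N}_P$ be the set of positive integers with no prime factor outside $P$. We consider moduli $m\in\mathbb{N}_P$.

Korobov \cite{Korobov72} bounded \eqref{eq:sum} by $\sqrt m(1+\log m)$ when $N$ is at most one period, and he treated far shorter sums when $m$ is a power of a fixed odd prime. Vandehey \cite{V} reached short sums for every $m\in\mathbb{N}_P$ by repeated differencing. His main theorem is the following.

\begin{thm}[Theorem 1.1 in \cite{V}]\label{thm:V}
Let $m\in\mathbb{N}_P$, and let $a$ and $b\ge2$ be integers coprime to $m$. For all integers $k\ge0$ and $N\ge1$,
\begin{align*}
\left|\sum_{n=1}^N e\left(\frac am b^n\right)\right|
&\le K_1K_2^k\, m^{\frac1{2^{k+2}-2}}N^{1-\frac{k+3+c_k}{2^{k+2}}}(1+\log m)^{2^{-k}}\\
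&\qquad+K_3\, m^{-\frac1{2^{k+2}-2}}N^{1+\frac{k-1+c_k}{2^{k+2}}}(1+\log m)^{2^{-k}}.
\end{align*}
Here
\begin{gather*}
K_1=6\cdot2^{s+7/2}Q^{3/2}b^{4Q}\prod_{p\in P}\frac{p^{1/2}}{(p^{1/2}-1)(1-p^{-1})},\\
K_2=2^s,\qquad K_3=2^{3/2}Q^{1/2}b^{2Q}\prod_{p\in P}\frac{p^{1/2}}{p^{1/2}-1},
\end{gather*}
and the $c_k$ are absolute constants with $|c_k-c|\le(k+7)/2^{k-1}$, where
\begin{equation}\label{eq:c}
c=\sum_{j=0}^\infty\Bigg(\left(1+\frac1{2^{j+1}-1}\right)\prod_{i=j}^\infty\left(1-\frac2{2^{i+2}-1}\right)-1\Bigg).
\end{equation}
\end{thm}

We will deduce Theorem \ref{thm:V}, with the same numbers $c_k$ as in \cite{V}, from a statement that is both stronger and easier to prove. Put
\[
\alpha_k=\frac1{2^{k+2}-2}.
\]

\begin{thm}\label{thm:main}
Under the hypotheses of Theorem \ref{thm:V}, if $m\ge b^Q$, then
\[
\left|\sum_{n=1}^N e\left(\frac am b^n\right)\right|\le 2Qb^Q\, m^{\alpha_k}N^{1-(k+2)\alpha_k}(1+\log m)^{2^{-k}}.
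\]
\end{thm}

The factor $K_2^k$ has gone, and the exponent of $N$ is slightly smaller once $k\ge3$. The second term of Theorem \ref{thm:V} is needed only for $m<b^Q$, where it exceeds the trivial bound. We also obtain the following form of \cite[Theorem 1.4]{V}, the result used there for the applications to digits and normal numbers, with the power of $\log\log m$ raised from $3/2$ to $2$.

\begin{cor}\label{cor:short}
Under the hypotheses of Theorem \ref{thm:V}, suppose that $m$ is sufficiently large in terms of $P$ and $b$, and that
\[
N\ge\exp\left(\frac{\log m}{\log_2\log m-3\log_2\log\log m}\right).
\]
Then \eqref{eq:sum} has absolute value at most $N\exp\left(-\frac16(\log\log m)^2\right)$.
\end{cor}

The only earlier proof of Theorem \ref{thm:V} known to us is the original one. We keep its basic idea, which is to difference along a progression chosen so as to lower the denominator. What we change is the statement on which one inducts. The inductive bound in \cite{V} has two terms, and the second \emph{grows} when the denominator drops. That proof therefore finds the exact denominator of every differenced sum, using Korobov's formula for the multiplicative order. It then counts the shifts giving each denominator by a sieve, estimates the resulting divisor sums, and analyzes coupled recursions for the exponents and constants.

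We first replace $b$ by a power $g$ that is $1$ modulo each prime factor of $m$. Every sum that arises afterwards either has constant summands or vanishes over a period. So we may always assume that the length is less than a period, and then only boundedly many shifts give constant summands. These are counted together with the diagonal. All other shifts are covered by a single bound that is \emph{increasing} in the denominator, so their exact denominators are irrelevant. The order formula, the sieve and the divisor sums are not needed, and the exponents and the constant are known in closed form from the start.

Section \ref{sec:prior} proves the classical facts that we use and discusses related work. Section \ref{sec:diff} contains the differencing lemma, and Section \ref{sec:iter} the proof of Theorem \ref{thm:main}. In Section \ref{sec:compare} we check that it implies Theorem \ref{thm:V}, and in Section \ref{sec:nontrivial} we prove Corollary \ref{cor:short}. No result from the literature is assumed.

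The denominator of a rational number always means its denominator in lowest terms, and $v_p(n)$ is the exponent of the prime $p$ in $n$.

\section{Prior results}\label{sec:prior}

\subsection{On the residues of $g^n$}\label{sec:residues}

Let $M\ge2$ be an integer divisible by every $p\in P$, and by $4$ if $2\in P$. Put
\[
g=M+1,\qquad u_n=\frac{g^n-1}{M},\qquad S(\theta,N)=\sum_{n=0}^{N-1}e(\theta u_n).
\]
Since $u_{n+h}-u_n=g^nu_h=(1+Mu_n)u_h$, differencing preserves the shape of the phase:
\begin{equation}\label{eq:shift}
\theta(u_{n+h}-u_n)=\theta u_h+\theta_hu_n,\qquad\text{where }\theta_h:=Mu_h\theta.
\end{equation}

Our only arithmetic input is the following case of the full-period theorem of Hull and Dobell \cite{HD}. The proof is the usual lifting of the exponent.

\begin{lem}\label{lem:perm}
For $d\in\mathbb{N}_P$, we have $u_n\equiv u_{n'}\pmod d$ if and only if $n\equiv n'\pmod d$.
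\end{lem}

\begin{proof}
As $u_{n+h}-u_n=g^nu_h$ and $\gcd(g,d)=1$, it suffices to show that $v_p(u_h)=v_p(h)$ for $p\in P$ and $h\ge1$. If $p\nmid h$, this holds because $u_h=1+g+\dots+g^{h-1}\equiv h\pmod p$. For any $h$, writing $g^h=1+y$ with $M\mid y$ gives
\[
\frac{u_{ph}}{u_h}=\sum_{i=0}^{p-1}(1+y)^i\equiv p+\frac{p(p-1)}2\,y\equiv p\pmod{p^2}.
\]
Hence $v_p(u_{ph})=v_p(u_h)+1$, and we conclude by induction on $v_p(h)$.
\end{proof}

\begin{lem}\label{lem:facts}
Let $\theta$ have denominator $m\in\mathbb{N}_P$, where $m>1$.
\begin{enumerate}
\item[(a)] The sequence $e(\theta u_n)$ has period $m$, and $S(\theta,m)=0$.
\item[(b)] There are at most $M$ integers $h\in[0,m)$ with $\theta_h\in\mathbb{Z}$.
\item[(c)] If $q$ divides both $m$ and $h$, the denominator of $\theta_h$ divides $m/q$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lem:perm}, $u_n$ has period $m$ modulo $m$ and takes each residue once per period. This gives (a). It also gives (b), since $Mx\equiv0\pmod m$ has $\gcd(M,m)$ solutions. For (c), Lemma \ref{lem:perm} shows that $u_h\equiv u_0=0\pmod q$.
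\end{proof}

\subsection{Korobov's square-root bound}

The vanishing of complete sums such as the one in (a) goes back to Korobov \cite{Korobov70}; Jung \cite{Jung} gives a full account for powers of $2$. The next lemma is a form of Korobov's square-root bound \cite{Korobov72} (see also Niederreiter \cite{Nied}), proved by the standard method of completion.

\begin{lem}\label{lem:base}
For $\theta$ and $m$ as in Lemma \ref{lem:facts} and every $N\ge1$,
\[
|S(\theta,N)|\le\sqrt{Mm}\,(1+\log m).
\]
\end{lem}

\begin{proof}
Let $F(j)=\sum_{n=0}^{m-1}e(\theta u_n-jn/m)$. By periodicity and \eqref{eq:shift},
\[
|F(j)|^2=\sum_{h=0}^{m-1}e\left(\theta u_h-\frac{jh}m\right)S(\theta_h,m).
\]
The denominator of $\theta_h$ divides $m$, so by Lemma \ref{lem:facts}(a) only terms with $\theta_h\in\mathbb{Z}$ survive. Thus $|F(j)|^2\le Mm$ by part (b). Since $F(0)=0$, Fourier inversion gives
\[
|S(\theta,N)|\le\frac{\sqrt{Mm}}m\sum_{0<|j|\le m/2}\left|\sum_{n=0}^{N-1}e\left(\frac{jn}m\right)\right|\le\sqrt{Mm}\sum_{0<|j|\le m/2}\frac1{2|j|},
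\]
and the last sum is at most $1+\log m$.
\end{proof}

\subsection{Related methods}

Differencing by multiples of a divisor of the modulus is the $q$-analogue of van der Corput's method, due to Heath-Brown \cite{HB} and iterated by Graham and Ringrose \cite{GR}. The exponents in Theorem \ref{thm:main} are those of the classical exponent pair $A^kB(0,1)$, and we balance terms as in the classical $A$-process \cite{GK}. Mili\'cevi\'c \cite{Mil} has developed exponent pairs modulo prime powers for a class of $p$-adic analytic phases. For very short sums modulo a prime power, Vinogradov's method gives better results than differencing; see \cite{Korobov72} and Kerr, M\'erai and Shparlinski \cite{KMS}. Bourgain's sum-product bounds allow more general moduli, and are compared with Theorem \ref{thm:V} in \cite{V}.

\section{The differencing lemma}\label{sec:diff}

The following inequality plays the role of \cite[Lemma 3.1]{V}.

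\begin{lem}\label{lem:diff}
For real $\theta$ and positive integers $q$ and $N$,
\[
|S(\theta,N)|^2\le2q\sum_{\substack{0\le h<N\\ q\mid h}}|S(\theta_h,N-h)|.
\]
\end{lem}

\begin{proof}
Split the sum into residue classes modulo $q$. The Cauchy--Schwarz inequality gives
\[
|S(\theta,N)|^2\le q\sum_{\substack{0\le n,n'<N\\ n\equiv n'\ (\mathrm{mod}\ q)}}e\big(\theta(u_{n'}-u_n)\big).
\]
For $h\ge0$, the pairs with $n'-n=h$ contribute $e(\theta u_h)S(\theta_h,N-h)$ to the sum, by \eqref{eq:shift}. The pairs with $n'-n=-h$ contribute its conjugate.
\end{proof}

\section{The iteration}\label{sec:iter}

\begin{prop}\label{prop:main}
Let $\theta$ have denominator $m\in\mathbb{N}_P$, where $m>1$. For all $k\ge0$ and $N\ge1$,
\begin{equation}\label{eq:prop}
|S(\theta,N)|\le2MN\left(\frac m{N^{k+2}}\right)^{\alpha_k}(1+\log m)^{2^{-k}}.
\end{equation}
\end{prop}

Note that $(k+2)\alpha_k$ equals $1$ for $k=0$ and is at most $1/2$ for $k\ge1$. In particular, the right side of \eqref{eq:prop} is non-decreasing in both $m$ and $N$.

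\begin{proof}
We induct on $k$, for all $\theta$ and $N$ at once. Lemma \ref{lem:base} gives the case $k=0$, so let $k\ge1$. By Lemma \ref{lem:facts}(a) we may discard complete periods and assume that $1\le N<m$. Write
\[
\Delta=(m/N^{k+2})^{\alpha_k},\qquad L=(1+\log m)^{2^{-k}}.
\]
We may assume that $\Delta<1$, as \eqref{eq:prop} is trivial otherwise. Then $1\le N\Delta^2<m$, the first inequality because $(k+2)\alpha_k\le1/2$.

Let $q$ be the least divisor of $m$ exceeding $N\Delta^2$. It has a prime factor $p$, and $q/p\le N\Delta^2$ by minimality. Since $p\mid M$,
\[
N\Delta^2<q\le MN\Delta^2.
\]
Apply Lemma \ref{lem:diff} with this $q$. As $N<m$, Lemma \ref{lem:facts}(b) shows that at most $M$ shifts $h$ have $\theta_h\in\mathbb{Z}$. These include $h=0$, and for them we use $|S(\theta_h,N-h)|\le N$. Fewer than $N/q$ shifts remain. For each of these, the denominator of $\theta_h$ exceeds $1$ and divides $m/q$, by Lemma \ref{lem:facts}(c). The inductive hypothesis and monotonicity give
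\[
|S(\theta_h,N-h)|\le2MN\left(\frac{m}{qN^{k+1}}\right)^{\alpha_{k-1}}L^2\le2MN\Delta^2L^2,
\]
because $m/(qN^{k+1})<\Delta^{1/\alpha_k-2}=\Delta^{2/\alpha_{k-1}}$. Therefore
\[
|S(\theta,N)|^2\le2qMN+4MN^2\Delta^2L^2\le(2M^2+4M)(N\Delta L)^2\le(2MN\Delta L)^2,
\]
where the last step uses $M\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Removing from $P$ the primes that do not divide $m$ only lowers $Q$, so we may assume that $Q\mid m$. Then $Q\ge2$ and $\gcd(b,Q)=1$. Let $t=\varphi(2Q)\le Q$, $g=b^t$ and $M=g-1$. By Euler's theorem $Q\mid M$, and $2Q\mid M$ when $Q$ is even. Thus $M$ is as required in Section \ref{sec:residues}, and $M<b^Q\le m$.

Split \eqref{eq:sum} into residue classes modulo $t$. For $1\le r\le t$,
\[
\frac am b^{r+tn}=\frac{ab^r}m+\theta u_n,\qquad\text{where }\theta=\frac{ab^rM}m.
\]
The denominator of $\theta$ divides $m$, and it exceeds $1$ because $\gcd(ab,m)=1$ and $0<M<m$. Each class has at most $N$ terms, so its contribution is bounded by the right side of \eqref{eq:prop}. Finally, $2tM\le2Qb^Q$.
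\end{proof}

\section{Comparison of exponents and constants}\label{sec:compare}

It remains to match Theorem \ref{thm:main} with the notation of Theorem \ref{thm:V}. Put $D_k=2^{k+1}-1$. The numbers $c_k$ of \cite{V}, called $\epsilon_k'$ in Section 5 of that paper, are given by
\begin{equation}\label{eq:ck}
c_0=1,\qquad c_k=c_{k-1}-\frac{2c_{k-1}+2k-1}{D_k}\quad(k\ge1).
\end{equation}

\begin{lem}\label{lem:ck}
For all $k\ge0$ we have $|c_k-c|\le(k+7)/2^{k-1}$ and
\begin{equation}\label{eq:ckrange}
1-k\le c_k\le-1+\frac{k+2}{D_k}.
\end{equation}
\end{lem}

\begin{proof}
The values $c_0=1$, $c_1=0$, $c_2=-3/7$ satisfy \eqref{eq:ckrange}. Whenever \eqref{eq:ckrange} holds for $k-1$, we have $2-k\le c_{k-1}\le1$, so \eqref{eq:ck} and $D_k-2<2D_{k-1}$ give
\begin{gather*}
0\le c_{k-1}-c_k\le(2k+1)/2^k,\\
D_k(c_k+1)=(D_k-2)(c_{k-1}+1)+3-2k<2(k+1)+3-2k=5.
\end{gather*}
For $k\ge3$ these yield the lower and upper bounds in \eqref{eq:ckrange} respectively, so \eqref{eq:ckrange} holds for all $k$. The first line then shows that $c_k$ converges, and differs from its limit by at most $\sum_{j>k}(2j+1)/2^j=(2k+5)/2^k$.

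To identify the limit, write \eqref{eq:ck} as $c_k+k+1=(1-2/D_k)(c_{k-1}+k)+1+1/D_k$ and unwind it:
\[
c_k=\sum_{j=0}^k\Bigg(\left(1+\frac1{D_j}\right)\prod_{i=j+1}^k\left(1-\frac2{D_i}\right)-1\Bigg).
\]
Extending the products to infinity changes this by $O((k+1)2^{-k})$, so the limit is \eqref{eq:c}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:V}]
Suppose that $m\ge b^Q$. The upper bound in \eqref{eq:ckrange} says that $(k+3+c_k)/2^{k+2}\le(k+2)\alpha_k$, and plainly $2Qb^Q\le K_1K_2^k$. So the bound of Theorem \ref{thm:main} is at most the first term in Theorem \ref{thm:V}.

Suppose that $m<b^Q$. Then $K_3m^{-\alpha_k}\ge1$, and $k-1+c_k\ge0$ by \eqref{eq:ckrange}. So the second term is at least $N$.
\end{proof}

\section{The non-trivial range}\label{sec:nontrivial}

If $m\ge b^Q$ and $N^{k+1}\ge m$, then Theorem \ref{thm:main} gives
\begin{equation}\label{eq:saving}
\frac1N\left|\sum_{n=1}^N e\left(\frac am b^n\right)\right|\le2Qb^QN^{-\alpha_k}(1+\log m)^{2^{-k}}.
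\end{equation}
For fixed $k$ this is a power saving. Corollary \ref{cor:short} follows by letting $k$ grow with $m$.

\begin{proof}[Proof of Corollary \ref{cor:short}]
Put $\ell=\log\log m$, $X=\log_2\log m-3\log_2\ell$ and $k=\lceil X\rceil-1$. Then $N^{k+1}\ge N^X\ge m$, so \eqref{eq:saving} applies. For large $m$ we have $0<X\le\ell/\log2$, and $2^{-X}=\ell^3/\log m$. Hence
\[
\alpha_k\log N\ge2^{-X-2}\,\frac{\log m}X\ge\frac{\log2}4\,\ell^2.
\]
Also $2^{-k}\le2\ell^3/\log m$, so $(1+\log m)^{2^{-k}}\to1$ as $m\to\infty$. The result follows because $(\log2)/4>1/6$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{GK} S. W. Graham and G. Kolesnik, \emph{Van der Corput's method of exponential sums}, London Math. Soc. Lecture Note Ser., vol. 126, Cambridge University Press, 1991.

\bibitem{GR} S. W. Graham and C. J. Ringrose, \emph{Lower bounds for least quadratic nonresidues}, Analytic number theory (Allerton Park, IL, 1989), Progr. Math., vol. 85, Birkh\"auser, 1990, pp. 269--309.

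\bibitem{HB} D. R. Heath-Brown, \emph{Hybrid bounds for Dirichlet $L$-functions}, Invent. Math. \textbf{47} (1978), 149--170.

\bibitem{HD} T. E. Hull and A. R. Dobell, \emph{Random number generators}, SIAM Rev. \textbf{4} (1962), 230--254.

\bibitem{Jung} S.-M. Jung, \emph{On some congruence with applications to exponential sums, II}, preprint (2026), arXiv:2612.10539.

\bibitem{KMS} B. Kerr, L. M\'erai and I. E. Shparlinski, \emph{On digits of Mersenne numbers}, Rev. Mat. Iberoam. \textbf{38} (2022), 1901--1925.

\bibitem{Korobov70} N. M. Korobov, \emph{Trigonometric sums with exponential functions and the distribution of signs in repeating decimals}, Math. Notes \textbf{8} (1970), 831--837.

\bibitem{Korobov72} N. M. Korobov, \emph{The distribution of digits in periodic fractions}, Mat. Sb. (N.S.) \textbf{89(131)} (1972), 654--670.

\bibitem{Mil} D. Mili\'cevi\'c, \emph{Sub-Weyl subconvexity for Dirichlet $L$-functions to prime power moduli}, Compos. Math. \textbf{152} (2016), 825--875.

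\bibitem{Nied} H. Niederreiter, \emph{On the distribution of pseudo-random numbers generated by the linear congruential method. III}, Math. Comp. \textbf{30} (1976), 571--597.

\bibitem{V} J. Vandehey, \emph{Differencing methods for Korobov-type exponential sums}, arXiv:1606.07911 (2016).

\end{thebibliography}

\end{document}
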